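# Quasi-traces on the full Boutet de Monvel algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a parameter-elliptic realization of a pseudodifferential boundary problem on a compact manifold with boundary. Let $A$ be an operator in the Boutet de Monvel calculus, of any order and any class. We show that $\operatorname{Tr}(A(B-\lambda)^{-N})$ has a complete expansion in powers and log-powers of $\lambda$, so that $\operatorname{Tr}(AB^{-s})$ is meromorphic on $\mathbb C$. We compute its regular value $C_0(A,B)$ at $s=0$, and prove that this is a quasi-trace on the whole algebra if and only if $B$ carries no boundary condition. Such operators $B$ exist on every manifold, and they are pseudodifferential of order one. For them, the residue at $s=0$ is the noncommutative residue of $A$ in every class, and $C_0$ is a canonical trace on all singular Green operators of noninteger order.

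*Math. classification:* 58J42, 35S15.

## 1. Introduction

On a closed manifold, the noncommutative residue of Wodzicki [W] and Guillemin [Gu] and the canonical trace of Kontsevich and Vishik [KV] can both be read off from one Laurent expansion. If $A$ is a classical pseudodifferential operator ($\psi$do) and $B$ is a positive elliptic operator of order $m$, then
$$
\operatorname{Tr}(AB^{-s})=C_{-1}(A,B)s^{-1}+C_0(A,B)+O(s),\qquad C_{-1}(A,B)=\tfrac1m\operatorname{res}A. \tag{1.1}
$$
For $A$ of noninteger order, $C_0(A,B)$ is the canonical trace. In general it is a *quasi-trace*, which means that
$$
C_0(A,B)-C_0(A,B')\quad\text{and}\quad C_0([A,A'],B)\quad\text{are local.}\tag{1.2}
$$
Paycha and Scott [PS] expressed $C_0(A,B)$ itself as a finite part integral of the symbol of $A$ plus a residue involving $\log B$.

On a manifold with boundary one takes $A=P_++G$ in the calculus of Boutet de Monvel [B]. The residue was defined on this whole algebra by Fedosov, Golse, Leichtnam and Schrohe [FGLS]. Grubb and Schrohe proved (1.1) in [GSc1] and (1.2) in [GSc2, Th. 2.1], under three restrictions:

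- $B$ is the Dirichlet realization of a strongly elliptic second-order differential operator with scalar principal symbol.
- The singular Green parts have class $0$.
- In the statement on commutators, the pseudodifferential parts have normal order $\le0$.

The last two restrictions exclude $\partial_{x_n}$ and the Laplacian from the commutator statement, and they exclude operators such as $K\gamma_0$ altogether.

Grubb later found residue formulas for the defects (1.2), with a truncated interior resolvent in place of $(B-\lambda)^{-1}$ [G4]. She then gave an exact formula for $C_0(A,B)$ when $B$ is a differential realization of even order [G5]. These results keep the restriction to class $0$, and the commutator formula of [G4] keeps the one on the normal order. They use expansions that stop at the power $\lambda^{-N}$.

For general pseudodifferential realizations, the calculus of [G2] gives only finitely many terms of the trace expansion, even when $A=I$. The calculi of Grubb [G3] and Seiler [Se] give complete expansions for differential operators with pseudodifferential boundary conditions. To our knowledge, no complete expansion was available for the general realizations of [G2].

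The present paper treats all $A$ in the calculus and all parameter-elliptic realizations $B$. We first prove the complete expansion (Theorem 2.1). We then determine the nonlocal part of $C_0(A,B)$ (Theorem 2.2, with the exact formula in (4.5)). It consists of a finite part integral of $A$ and a boundary anomaly. The anomaly vanishes in the previously known cases, but not in general. Finally we decide when (1.2) holds with no restriction on $A$ and $A'$: this happens exactly when the auxiliary operator has *no boundary condition* (Theorem 2.3). No differential operator is parameter-elliptic without a boundary condition, but an order-reducing operator is.

We do not construct a parameter-dependent calculus. Following [GSc2], we move the traces to the boundary by Laguerre expansion and cyclic permutation. We then prove two crude facts about the resulting symbols.

- They can be expanded in the parameter, with an unspecified loss in the covariable. This is a boundary layer construction in the manner of Vishik and Lyusternik [VL].
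- They are approximately homogeneous. This follows by commuting with an Euler vector field, an idea related to the commutator proofs of meromorphic continuation by Guillemin [Gu] and Higson [H].

An interpolation argument combines these facts into a joint expansion, which can be integrated as in Grubb and Seeley [GS].

Spectral boundary conditions are not parameter-elliptic in the sense used here and are not covered. As in [G4] and [G5], the boundary residues in our exact formulas are defined on the symbol level. They are not residues of operators in the Boutet de Monvel algebra.

## 2. Preliminaries

Let $X$ be a compact manifold of dimension $n\ge2$ with boundary $X'\neq\emptyset$, and let $E$ be a vector bundle over $X$. We fix a collar with normal coordinate $x_n$ and put $\gamma_ku=\partial_n^ku|_{X'}$. Let $\widetilde X=X\cup X_-$ be the double. We write $r^\pm$ for restriction to the interiors of its two halves and $e^\pm$ for extension by zero. Sections over $X_-$ are identified with sections over $X$ by reflection.

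We also fix a finite atlas adapted to the collar, with trivializations and a partition of unity. The notation $[\xi]$ stands for a smooth positive function equal to $|\xi|$ for $|\xi|\ge1$. The measures $\bar d\xi$ and $\bar dS$ include the usual powers of $2\pi$.

All operators are polyhomogeneous, with the conventions of [G2]. Interior $\psi$do's have integer order and the transmission property. Singular Green operators (s.g.o.s), Poisson operators, trace operators and $\psi$do's on $X'$ may have any real order. We use the following standard facts about an operator $C$ in the calculus, of order $\nu$ and class $r$.

- **(C1)** $C$ is continuous from $H^s(X)\oplus H^{s-1/2}(X')$ to $H^{s-\nu}(X)\oplus H^{s-\nu-1/2}(X')$ for $s>r-\frac12$. For $\nu<-n$ it is trace class, with trace independent of $s$.
- **(C2)** If $f\in C^\infty(X)$, then $[f,C]$ has order $\nu-1$. If $Z$ is a vector field tangent to $X'$, lifted to the bundles, then $[Z,C]$ has order $\nu$ and $CZ$ has order $\nu+1$. All three operators have class $\le r$.
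- **(C3)** $G^+(P)=r^+Pe^-$ and $G^-(P)=r^-Pe^+$ are s.g.o.s of class $0$, of the same order as $P$.

We say that $P$ has *normal order* $\le0$ if every $\partial_{x_n}^lp(x',0,\xi)$ is bounded as a function of $\xi_n$.

**The auxiliary operators.** Let $L=P_{1,+}+G_1$ have order $m\ge1$ and class $\le m$. For $0\le k<m$ let
$$
T_k=a_k\gamma_k+(\text{a trace operator of order $k$ and class}\le k),
$$
where $a_k$ is a surjective morphism from $E|_{X'}$ to a bundle $F_k$, which may be zero. The realization $B$ is $L$ with domain $\{u\in H^m: T_ku=0\text{ for all }k\}$. We say that $B$ has *no boundary condition* if all $F_k$ are zero.

We assume parameter-ellipticity on the negative axis, as in [G2, Def. 1.5.5]:

- **(I)** $p_1^0(x,\xi)+\mu^m$ is invertible for $\xi\ne0$, $\mu\ge0$.
- **(II)** The principal boundary symbol of $\{L+\mu^m,(T_k)_k\}$ is bijective for $\xi'\ne0$, $\mu\ge0$.
- **(III)** The limit problem $\{p_1^0(x',0,0,D_z)+1,(a_k\gamma_k)_k\}$ is uniquely solvable in $\mathcal S(\overline{\mathbb R}_+)$ for every $x'$.

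Put $\|u\|_{s,\mu}=\|u\|_s+\mu^s\|u\|_0$. By Grubb's resolvent theorem [G2, Sect. 3.3], there is a $\mu_0\ge1$ such that $\{L+\mu^m,(T_k)_k\}$ has an inverse $(R\ \ K_0\ \cdots\ K_{m-1})$ in the calculus for $\mu\ge\mu_0$. Moreover, for $s\ge m$,
$$
\|u\|_{s,\mu}\le C_s\Big(\|(L+\mu^m)u\|_{s-m,\mu}+\sum_k\|T_ku\|_{s-k-1/2,\mu}\Big).\tag{2.1}
$$
Throughout, $-\lambda=t=\mu^m$, so that $R=(B-\lambda)^{-1}$. The orders of $R$ and $K_k$ are $-m$ and $-k$.

**Local terms.** Let $C$ have order $\nu$ and strictly homogeneous symbols $c_{\nu-i}$, both interior and boundary ones. Its *$j$-jet* at a point $y$ is the collection of the $\partial_x^\beta c_{\nu-i}$ at $x=y$ with $|\beta|+i\le j$. Suppose that two operators of order $\nu$ and class $\le r$ have the same $j$-jet at $y\in X'$. By Taylor's formula their difference is a finite sum of terms
$$
f_1\cdots f_aC',\qquad f_i(y)=0,\quad 0\le a\le j+1,\tag{2.2}
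$$
with $C'$ of order $\nu-(j+1-a)$ and class $\le r$. The $j$-jet of a product is determined by those of its factors.

Consider a number attached to operators of total order $\nu$ and to auxiliary operators. We call it *local* if it vanishes for $\nu+n\notin\mathbb N=\{0,1,\dots\}$, and otherwise is a sum of integrals over $X$ and $X'$. The two integrands must be determined at each point by the $(\nu+n)$-jets, respectively the $(\nu+n-1)$-jets, of the operators at that point.

**Finite part integrals.** For a $\psi$do $S$ on $X'$ and a $\psi$do $P$ on $\widetilde X$, set
$$
\operatorname{FP}(S)=\int_{X'}\operatorname{fp}\!\int\operatorname{tr}s\,\bar d\xi'dx',\qquad
\operatorname{FP}(P_+)=\int_X\operatorname{fp}\!\int\operatorname{tr}p\,\bar d\xi\,dx,
$$
computed in the fixed atlas. Here $\operatorname{fp}\int$ is the constant term in the expansion of the integral over a large ball. These functionals vanish on differential operators.

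Every s.g.o. of order $\nu$ can be written
$$
G=\sum_l\Phi_l\Psi_l,\tag{2.3}
$$
with trace operators $\Psi_l$ independent of $G$ and Poisson operators $\Phi_l$ linear in $G$, whose orders add up to $\nu$. To see this, first split off the finitely many terms $\Phi\gamma_k$, leaving an operator of class $0$. Localize it and expand its symbol-kernel in Laguerre functions, as in [GSc2, Lemma B.6]. Cutting the factors down to the charts leaves an error with smooth kernel. This error is expanded in operators of rank one, which also factor through $X'$.

In this decomposition the seminorms of the $\Phi_l$ decrease rapidly in $l$, and those of the $\Psi_l$ grow polynomially. The $j$-jets of the $\Phi_l$ at a point are determined by the $j$-jet of $G$ there.

For $F$ in the calculus we define a $\psi$do on $X'$ by
$$
\langle G,F\rangle=\sum_l\Psi_lF\Phi_l .
$$
By cyclic permutation, $\operatorname{Tr}(GF)=\operatorname{Tr}\langle G,F\rangle$ when the total order is $<-n$. For $A=P_++G$ we put
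$$
\operatorname{FP}(A)=\operatorname{FP}(P_+)+\operatorname{FP}\langle G,I\rangle .\tag{2.4}
$$
This equals $\operatorname{Tr}A$ for $\nu<-n$, in any class. Since the residue of [FGLS] is a continuous trace on the matrix algebra, we likewise have $\operatorname{res}A=\operatorname{res}P_++\operatorname{res}\langle G,I\rangle$.

We can now state the results. In all of them, $B$ is any auxiliary operator as above, and $A=P_++G$ has any order $\nu$ and any class $r$, with $P=0$ if $\nu\notin\mathbb Z$.

**Theorem 2.1.** *For $mN>\max\{n+\nu,r\}$ there is a complete expansion as $\lambda\to-\infty$,*
$$
\operatorname{Tr}(A(B-\lambda)^{-N})\sim\sum_{j\ge0}c_j(-\lambda)^{\frac{n+\nu-j}m-N}+\sum_{k\ge-k_0}\big(c_k'\log(-\lambda)+c_k''\big)(-\lambda)^{-\frac km-N},\tag{2.5}
$$
*for some $k_0\in\mathbb N$.*

Let $(a'\log t+a'')t^{-N}$ be the collected term with the power $t^{-N}$ in (2.5). As in [G5], we set
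$$
C_{-1}(A,B)=a',\qquad C_0(A,B)=a''+\alpha_Na',\qquad \alpha_N=\sum_{1\le i<N}\tfrac1i.\tag{2.6}
$$
These numbers are independent of $N$. If $B+t$ is invertible for all $t\ge0$, then
$$
B^{-s}=\frac{\Gamma(N)}{\Gamma(s)\Gamma(N-s)}\int_0^\infty t^{N-1-s}(B+t)^{-N}dt,\qquad 0<\operatorname{Re}s<N .
$$
Hence (2.5) shows that $\Gamma(s)\operatorname{Tr}(AB^{-s})$ extends meromorphically to $\mathbb C$ with at most double poles. The numbers (2.6) are then the Laurent coefficients of $\operatorname{Tr}(AB^{-s})$ at $0$.

**Theorem 2.2.** (i) *There is a classical $\psi$do $S_{A,B}$ of order $\le\nu$ on $X'$, constructed in Section 4, such that*
$$
\begin{aligned}
C_{-1}(A,B)&=\tfrac1m\big(\operatorname{res}A+\operatorname{res}S_{A,B}\big),\\
C_0(A,B)&=\operatorname{FP}(A)+\operatorname{FP}(S_{A,B})+\text{local terms}.
\end{aligned}\tag{2.7}
$$

(ii) *The terms with $S_{A,B}$ vanish, and one can take $k_0=0$, in each of the following cases:*

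- (a) *$B$ has no boundary condition;*
- (b) *$G$ has class $0$, and $L$ and the $T_k$ are differential;*
- (c) *$G$ has class $0$, and $P$ has normal order $\le0$.*

(iii) *$\operatorname{FP}([A,A'])$ is local for all $A$ and $A'$, of any orders and classes.*

Parts (ii)(b) and (iii) contain [GSc2, Th. 2.1].

**Theorem 2.3.** *The following are equivalent:*

1. *$B$ has no boundary condition.*
2. *$C_0(A,B)-\operatorname{FP}(A)$ is local for all $A$.*
3. *$C_0([A,A'],B)$ is local for all $A$ and $A'$.*

*Such operators $B$ exist for every $X$ and $E$. For them,* (1.1) *and* (1.2) *hold on the whole algebra.*

In particular, let $G$ be an s.g.o. of noninteger order and any class. Then $C_0(G,B)=\operatorname{FP}(G)$ for all such $B$, so this number is independent of all choices. It vanishes on every commutator of noninteger total order, including those with one factor $P_+$.

## 3. Singular Green operators of arbitrary class

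By a *word* we mean a product
$$
W(\mu)=C^{(0)}Y^{(1)}C^{(1)}\cdots Y^{(p)}C^{(p)}
$$
acting on sections of a bundle over $X'$. Each $C^{(i)}$ is a $\mu$-independent operator in the calculus. Each $Y^{(i)}$ is one of the operators $R$, $K_k$ of some auxiliary problem of order $m$. The *degree* $d$ of $W$ is the sum of the orders of its factors.

Let $\omega$ be a relatively compact part of a chart of $X'$, and let $\chi\in C_c^\infty(\omega)$. For $y\in\omega$ and $\xi\in\mathbb R^{n-1}$ put
$$
s_{W,\chi}(y,\xi,\mu)=\big(W(\mu)(\chi e)\big)(y),\qquad e(x')=e^{i(x'-y)\cdot\xi}.
$$
Where $\chi=1$, this is the symbol of $W$.

**Proposition 3.1.** *Let $W$ be a word of degree $d$.*

(i) *For smooth $\varphi$ one has $W(\mu)\varphi\sim\sum_{k\ge-c}\mu^{-k}W_k\varphi$ in $C^\infty$, for some $c\in\mathbb N$. Each $W_k$ is a classical $\psi$do of order $d+k$.*

(ii) *The symbol of $W$ has an expansion in terms $s_j(y,\xi,\mu)$, homogeneous of degree $d-j$ in $(\xi,\mu)$, with the properties in Lemma B.1. The term $s_j(y,\cdot,\cdot)$ is determined by the $j$-jets at $y$ of the $C^{(i)}$ and of the auxiliary problems.*

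(iii) *If $d<1-n$, then*
$$
\operatorname{Tr}W(\mu)\sim\sum_{j\ge0}b_j\mu^{d+n-1-j}+\sum_{k\ge-c}\big(\operatorname{res}W_k\,\log\mu+\operatorname{FP}(W_k)\big)\mu^{-k},\tag{3.1}
$$
*where $b_j$ is the constant term, as $\varepsilon\to0$, of $\int_{X'}\int_{|\xi|\ge\varepsilon}\operatorname{tr}s_j(y,\xi,1)\,\bar d\xi\,dy$.*

*Proof.* Part (i), except for the bound on the order, is Corollary A.3. By the uniform boundedness principle, each remainder in that expansion is controlled by a fixed $C^\ell$-norm of $\varphi$. Thus the symbol, viewed as a function with values in $C(\overline\omega)$, satisfies hypothesis (3) of Lemma B.1.

We verify hypotheses (1) and (2) in Steps 1–3. The lemma then gives all the assertions except the one about jets, because the $\xi$-integral of the symbol is the kernel on the diagonal.

*Step 1. A filtration.* A *derived word* is obtained from $W$ by two kinds of changes.

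- Each $C^{(i)}$ is replaced by an operator between the same spaces, with the same bound on the class and with the order lowered by some $j_i\in\mathbb N$.
- To the left of each $Y^{(i)}$ we insert any number of factors $RL'$ or $K_kT_k'$, where $R$ and $K_k$ belong to the same problem as $Y^{(i)}$. Here $L'$ has order $m-j'$ and class $\le m$, and $T_k'$ has order $k-j'$ and class $\le k+1$, for some $j'\in\mathbb N$.

The *depth* is the sum of all the $j_i$ and $j'$. Let $\mathcal W_j$ be the span of the derived words of depth $j$, so that $\mathcal W_{j+1}\subset\mathcal W_j$. Let $\Sigma_j$ be the span of the functions $y^\beta s_{W',\chi}$ with $W'\in\mathcal W_j$ and $\chi\in C_c^\infty(\omega)$.

If $Z$ is a function or a tangent vector field and $Y$ is $R$ or $K_l$, the rule for commuting with an inverse gives
$$
[Z,Y]=-R[Z,L]Y-\sum_kK_k[Z,T_k]Y.\tag{3.2}
$$
By (C2), commuting a function past a factor therefore raises the depth by one. Commuting a tangent vector field past a factor preserves the depth.

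This gives an *insertion rule*: if a function vanishing at $y$ is inserted anywhere in a word of depth $j$, the resulting symbol at $y$ is given by an element of $\Sigma_{j+1}$. Indeed, we can commute the function to the left end, where evaluation at $y$ annihilates it. The functions used in Step 3 depend affinely on $y$, so there the rule applies to all $y\in\omega$ at once.

*Step 2. An estimate.* The factors $RL'$ and $K_kT_k'$ are bounded in the norm $\|\cdot\|_{s,\mu}$ for $s\ge m$, uniformly in $\mu$. This follows from (2.1) and the estimates
$$
\|L'u\|_{s-m,\mu}\le C\|u\|_{s,\mu},\qquad \|T_k'u\|_{s-k-1/2,\mu}\le C\|u\|_{s,\mu}.
$$
To prove these, use (C1) and the inequality $\mu^{s-\sigma}\|u\|_\sigma\le C\|u\|_{s,\mu}$ for $0\le\sigma\le s$. For the $L^2$-part of the second estimate, write $T_k'=S\gamma_k+T''$ with $S$ of order $0$ and $T''$ of class $\le k$. Then $T''$ maps $H^{k+1/2}$ to $L^2$, and $\|\gamma_ku\|_0^2\le C\|u\|_k\|u\|_{k+1}$.

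Thus the inserted factors cost neither derivatives nor powers of $\mu$. There is therefore a number $c$, *the same for all derived words $W'$*, such that
$$
\sup|W'\varphi|\le C_{W'}\mu^c\|\varphi\|_c .
$$

Now let $W'$ have depth $j\ge1$, and let $Z$ be a tangent vector field. Commute $Z$ leftwards in $W'Z$ until it meets a factor whose order has been lowered, and absorb it there by (C2). This shows that $W'Z\in\mathcal W_{j-1}$. Since $\xi_i\chi e=D_i(\chi e)-(D_i\chi)e$, it follows that $\xi_i\Sigma_j\subset\Sigma_{j-1}$. Hence, for $s\in\Sigma_j$,
$$
|s(y,\xi,\mu)|\le C\mu^c\langle\xi\rangle^{c-j},\qquad |s(y,\xi,\mu_0)|\le C\langle\xi\rangle^{d-j}.\tag{3.3}
$$
The second estimate holds because $W'(\mu_0)$ is a $\psi$do of order $d-j$.

*Step 3. The Euler operator.* Let $\vartheta=\xi\cdot\partial_\xi+\mu\partial_\mu$. We claim that
$$
(\vartheta-d+j)\Sigma_j\subset\Sigma_{j+1}.\tag{3.4}
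$$
Together with (3.3), this gives hypotheses (1) and (2) of Lemma B.1.

Let $\zeta$ be a cutoff in the chart of $X$, equal to $1$ near $\overline\omega$. With $y_n=0$, put
$$
V=\zeta\sum_{i\le n}(x_i-y_i)\partial_i,\qquad \delta F=\mu\partial_\mu F-[V,F].
$$
The field $V$ is tangent to $X'$ and vanishes at $y$, and $\delta$ is a derivation. Since $\xi\cdot\partial_\xi e=Ve$ on $\omega$,
$$
\vartheta s_{W',\chi}=s_{\delta W',\chi}-s_{W',V\chi}.\tag{3.5}
$$
For $W'\in\mathcal W_j$, the last term lies in $\Sigma_{j+1}$ by the insertion rule.

For a $\mu$-independent operator $C$ of order $\nu$ we have
$$
(\delta-\nu)C=C'+\sum_if_iC_i,\qquad f_i(y)=0.\tag{3.6}
$$
Here $C'$ has order $\nu-1$, the $C_i$ have order $\nu$, and the class does not increase.

To check (3.6), take cutoffs $\zeta_0,\zeta_1$ with $\zeta_0=1$ near $\overline\omega$, $\zeta_1=1$ near $\operatorname{supp}\zeta_0$, and $\zeta=1$ near $\operatorname{supp}\zeta_1$. The part $(1-\zeta_0)C$ contributes only to the sum in (3.6), and $\zeta_0C(1-\zeta_1)$ has order $-\infty$. The remaining part can be computed in coordinates.

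If it is $P_+$, then $\delta P_+=-[V,P]_+$ has the symbol $\xi\cdot\partial_\xi p-(x-y)\cdot\partial_xp$, with $\xi\in\mathbb R^n$ here. Euler's identity then gives (3.6). For the other types, let $c(x',\xi)$ be the boundary symbol, an operator in the variable $x_n$. Then $\delta C$ has the boundary symbol
$$
\xi\cdot\partial_\xi c-[x_n\partial_n,c]-(x'-y)\cdot\partial_{x'}c .
$$
The principal part satisfies $c^0(x',\tau\xi)=\tau^\nu\kappa_\tau c^0(x',\xi)\kappa_\tau^{-1}$, where $\kappa_\tau u(x_n)=u(\tau x_n)$ and $\kappa_\tau=1$ on boundary fibres. Differentiation at $\tau=1$ gives (3.6).

For $Y=R$ or $K_l$ we use (3.2) and $\mu\partial_\mu Y=-m\mu^mRY$ to get
$$
\delta Y=-R\big((\delta-m)L\big)Y-\sum_kK_k\big((\delta-k)T_k\big)Y-\Big(mR(L+\mu^m)+\sum_kkK_kT_k\Big)Y.\tag{3.7}
$$
The last term, with its sign, equals $-mR$ if $Y=R$ and $-lK_l$ if $Y=K_l$. In both cases it is $(\operatorname{ord}Y)Y$.

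The orders of the factors of a word $W'$ of depth $j$ add up to $d-j$. By Leibniz' rule, (3.6) and (3.7), $(\delta-d+j)W'$ is a sum of words of depth $j+1$ and of words of depth $j$ with an inserted function vanishing at $y$. The insertion rule and (3.5) now give (3.4).

*Step 4. Locality.* Take two sets of data with the same $j$-jets at $y$. Steps 1–3 remain valid if the factors $R$ and $K_k$ in a derived word may come from either set. We have
$$
Y-\widetilde Y=-R(L-\widetilde L)\widetilde Y-\sum_kK_k(T_k-\widetilde T_k)\widetilde Y .
$$
By (2.2) and the insertion rule, the difference of the two symbols at $y$ is given by an element of $\Sigma_{j+1}$. It satisfies hypotheses (1) and (2) of Lemma B.1 with $d-j-1$ in place of $d$. By (B.1) with $M=0$, it is $O(|\xi|^{d-j-1})$ along each ray. Hence $s_0,\dots,s_j$ agree at $y$. ∎

All estimates in this proof are uniform when the two end factors run through bounded sets. In the uniform boundedness argument one treats them as two further variables. The proposition therefore also holds for the series $\langle G,F\rangle$, where $F$ is a product of factors of the above kinds. We call finite sums and direct sums of words and of such series, all of one degree, *boundary families*.

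Let $\mathcal S$ be a boundary family of degree $\nu-m$, with coefficients $\mathcal S_k$ and homogeneous symbols $s_j$. Put
$$
\operatorname{res}^{\log}\mathcal S=-\int_{X'}\int_{|\xi|=1}\operatorname{fp}\!\int_0^\infty\operatorname{tr}s_{\nu+n-1}(y,\xi,t^{1/m})\,dt\,\bar dS(\xi)\,dy,\tag{3.8}
$$
which is read as $0$ if $\nu+n-1\notin\mathbb N$. This number is local, by Proposition 3.1(ii). Since $\log b=-\operatorname{fp}\int_0^\infty(b+t)^{-1}dt$, it is the residue of the symbol obtained when the resolvent is replaced by the logarithm. This is a finite part version of the log-transform in [G4], [G5], and the next computation follows those papers.

**Corollary 3.2.** *Let $\mathcal S^{(N)}=\partial_\lambda^{N-1}\mathcal S/(N-1)!$, with $mN>n+\nu$. Then $\operatorname{Tr}\mathcal S^{(N)}$ has an expansion of the form* (2.5)*. Its coefficients* (2.6) *are*
$$
C_{-1}=\tfrac1m\operatorname{res}\mathcal S_m,\qquad C_0=\operatorname{FP}(\mathcal S_m)-\tfrac1m\operatorname{res}^{\log}\mathcal S .\tag{3.9}
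$$
*If the $\mathcal S_k$ with $k<m$ are differential operators, one can take $k_0=0$.*

*Proof.* Since $\partial_\lambda Y=RY$, the family $\mathcal S^{(N)}$ is a boundary family of degree $\nu-mN$, and (3.1) applies. By integration in $t$ and uniqueness of asymptotic expansions, its coefficients and homogeneous symbols arise from those of $\mathcal S$ by termwise differentiation. In particular, its coefficient of $t^{-N}$ is $\mathcal S_m$.

It remains to compute $b_{\nu+n-1}$. Let $f_N(y,\xi,t)$ be the fibre trace of the corresponding homogeneous symbol of $\mathcal S^{(N)}$. Polar coordinates and the substitution $t=|\xi|^{-m}$ give
$$
b_{\nu+n-1}=\frac1m\int_{X'}\int_{|\xi|=1}\operatorname{fp}\!\int_0^\infty t^{N-1}f_N\,dt\,\bar dS\,dy .
$$
We have $f_{N+1}=-\frac1N\partial_tf_N$. The constant term of $t^Nf_N$ at infinity is the trace $\varrho$ of the symbol of degree $1-n$ of $\mathcal S_m$. Integration by parts therefore gives
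$$
\operatorname{fp}\!\int_0^\infty t^{N-1}f_N\,dt=\operatorname{fp}\!\int_0^\infty f_1\,dt-\alpha_N\varrho .
$$
The term with $\alpha_N$ cancels the one in (2.6). ∎

**Theorem 3.3.** *Let $G$ be an s.g.o. of any order.*

(i) *If $G$ has class $0$, or if $B$ has no boundary condition, then the expansion of $\langle G,R\rangle$ begins with $\mu^{-m}\langle G,I\rangle$.*

(ii) *If $B$ has no boundary condition, then for every $A$ in the calculus,*
$$
C_0([A,G],B)=-\tfrac1m\operatorname{res}^{\log}\langle G,[R,A]\rangle ,
$$
*which is local.*

*Proof.* Let $u$ be smooth. By Lemma A.2, $Ru$ lies in the space $\mathcal V^{-m}$ of Appendix A, with leading outer coefficient $u$. If $B$ has no boundary condition, there are no layers. If the $\Psi_l$ have class $0$, the layers contribute $O(\mu^{-m-1})$ to $\Psi_lRu$, by Lemma A.1(i). This proves (i).

For (ii), cyclic permutation gives $\operatorname{Tr}([A,G]R^N)=\operatorname{Tr}\langle G,[R,A]\rangle^{(N)}$. As there are no layers, the expansions of $RAu$ and $ARu$ both begin with $\mu^{-m}Au$. So the coefficient of $\mu^{-m}$ in $\langle G,[R,A]\rangle$ vanishes, and (3.9) applies. ∎

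The hypothesis in (ii) is necessary.

**Proposition 3.4.** *If $B$ has a boundary condition, there are operators $A,A'$ of rank one and order $-\infty$ with $C_0([A,A'],B)=-1$.*

*Proof.* Choose $k$ and a smooth section $u$ with $T_ku\ne0$ and $\|u\|_0=1$. Put
$$
Af=(f,u)u,\qquad A'f=\frac{(T_kf,T_ku)}{\|T_ku\|_0^2}\,u .
$$
Then $AA'=A'$ and $A'A=A$, so $[A,A']=A'-A$. Since $T_kR=0$, we have $A'R^N=0$. On the other hand, $t^N\operatorname{Tr}(AR^N)=(t^NR^Nu,u)\to1$, by Lemma A.2. ∎

## 4. Operators with a pseudodifferential part

We can assume that $P_1$ satisfies (I) on all of $\widetilde X$. Indeed, replace it by $\chi P_1\chi+\chi'P_2\chi'$, where $P_2$ has principal symbol $|\xi|^m$ and $\chi^2+\chi'^2=1$. Here $\chi$ equals $1$ near $X$ and is supported where (I) holds. This does not change $P_{1,+}$. Let $Q=(P_1-\lambda)^{-1}$ on $\widetilde X$.

We use the following result for closed manifolds. Let $P'$ and $P''$ be $\psi$do's on $\widetilde X$ of total order $\nu$. The kernel of $P'Q^NP''$ on the diagonal has an expansion of the form (2.5) with $k_0=0$, uniformly in $x$ [GS, Th. 2.1 and 2.7]. By [PS], applied to the family $P'P_1^{-s}P''$, the densities of the coefficients (2.6) are
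$$
\tfrac1m\operatorname{res}_x(P'P''),\qquad
\operatorname{fp}\!\int\operatorname{tr}\operatorname{symb}(P'P'')\,\bar d\xi-\tfrac1m\operatorname{res}_{x,0}\big(P'(\log P_1)P''\big).\tag{4.1}
$$
Here $\operatorname{res}_{x,0}$ is the integral over $|\xi|=1$ of the trace of the log-free symbol of degree $-n$. It depends only on the $(\nu+n)$-jets at $x$.

The operator $Q$ is also the resolvent of an auxiliary problem on $X$, so it may occur in words. Identify a section over $\widetilde X$ with the pair $(u_+,u_-)$ of its restrictions. Then $P_1$, with domain $H^m(\widetilde X)$, is the realization of
$$
\begin{pmatrix}r^+P_1e^+&G^+(P_1)\\G^-(P_1)&r^-P_1e^-\end{pmatrix}
\quad\text{with}\quad\gamma_ku_+-(-1)^k\gamma_ku_-=0,\quad 0\le k<m .
$$
Conditions (II) and (III) hold. Indeed, the boundary operators are surjective, and with homogeneous boundary conditions the model problems are invertible Fourier multipliers on $\mathbb R$.

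Let $H=(-G_1\ \ G^+(P_1))$. This is an s.g.o. of order $m$ and class $\le m$, and $r^+P_1=Lr^++H$. Hence $(L+\mu^m)r^+Q=r^+-HQ$. Solving the boundary problem gives
$$
Rr^+-r^+Q=RHQ-\sum_kK_kT_kr^+Q .\tag{4.2}
$$
Since $P_+r^+Qe^+=(PQ)_+-G^+(P)r^-Qe^+$, we obtain
$$
AR=(PQ)_++GR-G^+(P)r^-Qe^++P_+RHQe^+-\sum_kP_+K_kT_kr^+Qe^+ .
$$
Differentiate $N-1$ times in $\lambda$, take traces, and permute each term cyclically. The result is
$$
\operatorname{Tr}(AR^N)=\operatorname{Tr}\big((PQ^N)_+\big)+\operatorname{Tr}\mathcal S^{(N)},\tag{4.3}
$$
where $\mathcal S$ is the direct sum of the following boundary families of degree $\nu-m$:
$$
\langle G,R\rangle,\qquad-\langle G^+(P),r^-Qe^+\rangle,\qquad\langle H,Qe^+P_+R\rangle,\qquad-T_kr^+Qe^+P_+K_k\quad(0\le k<m).\tag{4.4}
$$

*Proof of Theorem 2.1 and Theorem 2.2(i).* Apply the result for closed manifolds to the first term of (4.3), integrating over $X$. Apply Corollary 3.2 to the second term. This gives (2.5), the formula $mC_{-1}(A,B)=\operatorname{res}P_++\operatorname{res}\mathcal S_m$, and
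$$
C_0(A,B)=\operatorname{FP}(P_+)+\operatorname{FP}(\mathcal S_m)-\frac1m\int_X\operatorname{res}_{x,0}(P\log P_1)\,dx-\frac1m\operatorname{res}^{\log}\mathcal S .\tag{4.5}
$$
The last two terms are local. Define $S_{A,B}$ by subtracting $\langle G,I\rangle$ from the first block of $\mathcal S_m$. Then (2.7) follows from (2.4). ∎

*Proof of Theorem 2.2(ii).* It suffices to show that $S_{A,B}$ and the $\mathcal S_k$ with $k<m$ are differential operators. We go through the families (4.4), using Appendix A.

The first family is covered by Theorem 3.3(i).

In the second, $r^-Qe^+u$ lies in $\mathcal V^{-m}$ for smooth $u$, with leading outer coefficient $r^-e^+u=0$. Since $G^+(P)$ has class $0$, this family is always $O(\mu^{-m-1})$.

The third family vanishes in case (b), where $H=0$. In cases (a) and (c) we have $P_+Ru\in\mathcal V^{-m}$, because either there are no layers or $P$ has normal order $\le0$. Then $Qe^+P_+Ru\in\mathcal V^{-2m}$. Since $H$ has class $\le m$, the family is $O(\mu^{-m-1})$.

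The fourth family is absent in case (a). In general $K_k\varphi\in\mathcal V^{-k}$, its leading outer coefficient is zero, and its leading profile is differential in $\varphi$. In case (c) the same is true of $P_+K_k\varphi\in\mathcal V^{-k}$, and then of $Qe^+P_+K_k\varphi\in\mathcal V^{-k-m}$. Applying $T_kr^+$ gives $\mu^{-m}$ times a differential operator applied to $\varphi$, plus $O(\mu^{-m-1})$.

In case (b), $K_k\varphi$ consists of layers only, and all its profiles are differential in $\varphi$. So $P_+K_k\varphi$ consists of such layers and of outer terms that are $O(\mu^{-k-1})$. The outer terms contribute $O(\mu^{-m-1})$ to the family. The layers contribute differential operators, since $P_1$ near $X'$ and $T_k$ are differential. ∎

We next construct an auxiliary operator without boundary condition. Its symbol is of the order-reducing type of [B] and [G1].

**Lemma 4.1.** *There is an invertible first-order $\psi$do $\Lambda$ on $\widetilde X$ such that $B=\Lambda_+$ satisfies* (I)–(III) *with no boundary condition. With $P_1=\Lambda$, one has for every $P$ and all $k,N\ge1$,*
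$$
(\Lambda^kP)_+=B^kP_+,\qquad(Q^NP)_+=R^NP_+ .\tag{4.6}
$$

*Proof.* Take $\rho\in C_c^\infty(0,\frac12)$ with $\rho\ge0$ and $\int\rho=1$, and put $\psi(\tau)=\int e^{i\tau z}\rho(z)\,dz$. Then $|\psi(\tau)-1|\le|\tau|/2$ for $\operatorname{Im}\tau\ge0$. Since $\psi\in\mathcal S(\mathbb R)$, the function
$$
[\xi']\,\psi(\xi_n/[\xi'])-i\xi_n
$$
is a classical symbol of order $1$ with the transmission property. Its convolution kernel is supported in $\{x_n\le0\}$.

Let $\Lambda=\sum\phi_i\operatorname{OP}(\ell_i)\phi_i$, where $\sum\phi_i^2=1$. We take $\ell_i$ to be the above symbol in collar charts, and $\ell_i=[\xi]$ in charts lying on one side of $X'$. Then $\Lambda$ preserves support in $X_-$. Its principal symbol has the form
$$
\ell^0=\sigma+\alpha(-i\xi_n+\epsilon),\qquad 0\le\alpha\le1,\quad|\epsilon|\le\tfrac12|\xi_n| .
$$
Here $\sigma\ge0$, and $\sigma>0$ unless $\alpha=1$ and $\xi'=0$. So $\ell^0$ is either nonreal or positive, which gives (I).

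On $X'$ we have $\alpha=1$, and $\sigma$ is independent of $\xi_n$. For $\xi'\neq0$ and $\operatorname{Im}\xi_n\ge0$ it follows that
$$
|\ell^0+\mu|\ge\tfrac12|\sigma+\mu-i\xi_n| .
$$
Thus both multipliers $(\ell^0+\mu)^{\pm1}$ are holomorphic in the upper half-plane and preserve support in $\overline{\mathbb R}_-$. Their truncations to $\mathbb R_+$ are then inverse to each other, which gives (II). The limit operator $1-\partial_z$ is bijective on $\mathcal S(\overline{\mathbb R}_+)$, which gives (III). Adding a large constant makes $\Lambda$ invertible.

Since $H=0$, (4.2) reads $r^+Q=Rr^+$. So $Q$ preserves support in $X_-$, first for functions and then, by approximation, for distributions. As $Pe^+u-e^+P_+u$ is supported in $X_-$, (4.6) follows. ∎

**Theorem 4.2.** *For $B=\Lambda_+$, the number $C_0([A,A'],B)$ is local for all $A$ and $A'$.*

*Proof.* By Theorem 3.3(ii), singular Green terms in either operator contribute locally. So let $A=P_+$ and $A'=P'_+$.

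Write $P'=\Lambda^kP''$ with $P''$ of order $\le0$. By (4.6), $P'_+=B^kP''_+$. Since $B$ commutes with $R$ on all smooth sections,
$$
\operatorname{Tr}([P_+,P_+']R^N)=\operatorname{Tr}([P_+B^k,P''_+]R^N).
$$
Here $P_+B^k$ is $(P\Lambda^k)_+$ plus an s.g.o. The total order is unchanged, and the jets of the new operators are determined by the old ones. We may therefore assume that $P'$ has order $\le0$.

Then $P'e^+$ maps into $L^2(\widetilde X)$ and is the column operator $(P'_+,G^-(P'))$ of the calculus. By (4.6),
$$
\begin{aligned}
R^NP_+P_+'&=(Q^NPP')_+-R^NG^+(P)r^-P'e^+,\\
P_+R^NP_+'&=(PQ^NP')_+-G^+(P)r^-Q^NP'e^+ .
\end{aligned}
$$
Subtracting and taking traces gives
$$
\operatorname{Tr}([P_+,P_+']R^N)=\operatorname{Tr}\big(([Q^N,P]P')_+\big)+\operatorname{Tr}\mathcal T^{(N)},
$$
where
$$
\mathcal T=\langle G^+(P),\,r^-QP'e^+-r^-P'e^+R\rangle .
$$
By Lemma A.2, and since $G^+(P)$ has class $0$, both parts of $\mathcal T$ begin with $\mu^{-1}\langle G^+(P),G^-(P')\rangle$. Hence $\mathcal T_1=0$. In the interior term, the two finite part integrals from (4.1) cancel. We are left with
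$$
C_0([P_+,P'_+],B)=-\int_X\operatorname{res}_x\big([\log\Lambda,P]P'\big)\,dx-\operatorname{res}^{\log}\mathcal T ,
$$
which is local. ∎

*Proof of Theorem 2.2(iii) and Theorem 2.3.* By case (a) of Theorem 2.2(ii), $\operatorname{FP}([A,A'])$ differs from $C_0([A,A'],\Lambda_+)$ by local terms. It is therefore local by Theorem 4.2. Here $\Lambda$ is part of the fixed data, like the atlas.

In Theorem 2.3, statement 1 implies statement 2 by case (a). Statement 2 implies statement 3 by what we have just shown. Statement 3 implies statement 1 by Proposition 3.4, since local terms vanish on operators of order $-\infty$. Existence is Lemma 4.1. The identity $mC_{-1}(A,B)=\operatorname{res}A$ is contained in case (a). ∎

**Remark 4.3.** An auxiliary operator without boundary condition has order $1$ and is not differential. Indeed, (III) forces all roots of $\det(p_1^0(x',0,0,\tau)+1)$ into one open half-plane. For $m\ge2$ this is impossible, because their sum is zero. For a first-order differential operator, (I) and oddness show that $p_1^0(x,\xi)$ has no real eigenvalues. Since the unit sphere is connected, half of the eigenvalues then lie in each half-plane, which again contradicts (III).

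**Remark 4.4.** For general $B$, class $0$ alone does not remove the anomaly. Let $X=\mathbb T^{n-1}\times[0,1]$ and $A=L=-\Delta$. Let $B_\beta$ have the Neumann condition at $x_n=1$ and the condition $\gamma_1u=\beta\,\Pi\gamma_0u$ at $x_n=0$, where $\Pi$ takes the mean value. The homogeneous symbols do not depend on $\beta$. Only the constant Fourier mode is affected, and its characteristic function is $\mu\sinh\mu+\beta\cosh\mu$. Hence
$$
\operatorname{Tr}\big(A(R_\beta-R_0)\big)=-t\,\partial_t\log\Big(1+\frac{\beta\coth\mu}{\mu}\Big)=\frac\beta2t^{-1/2}-\frac{\beta^2}2t^{-1}+\cdots .
$$
So $C_0(A,B_\beta)-C_0(A,B_0)=-\beta^2/2$, which is not local.

## Appendix A. Boundary layer expansions

A *profile* is a section $v(x',z)$ of $E|_{X'}$ that is smooth in $x'$ with values in $\mathcal S(\overline{\mathbb R}_+)$. Its *layer* is $v^\mu(x)=\theta(x_n)v(x',\mu x_n)$, where $\theta$ is a collar cutoff equal to $1$ near $0$.

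For $a\in\mathbb Z$, let $\mathcal V^a$ consist of the families $u(\mu)\in C^\infty(X,E)$, $\mu\ge\mu_0$, all of whose Sobolev norms grow at most polynomially, and for which
$$
u\sim\sum_{k\ge-a}\mu^{-k}(u_k+v_k^\mu)\quad\text{in }L^2 .\tag{A.1}
$$
The smooth sections $u_k$ are the *outer coefficients*. We call $u_{-a}$ and $v_{-a}$ the leading ones. The coefficients are unique, since $\mu^{1/2}\|v^\mu\|_0$ tends to the $L^2$-norm of $v$. Families on $X'$ are treated in the same way, without layers.

The expansion automatically holds in $C^\infty$. Indeed, the remainder after the terms with $k<q$ is $O(\mu^{-q})$ in $L^2$. It is $O(\mu^{c_s})$ in $H^{2s}$, with $c_s$ independent of $q$. By interpolation it is $O(\mu^{(c_s-q)/2})$ in $H^s$. Operators in the calculus can therefore be applied to (A.1) termwise. They send outer terms to outer terms, and the next lemma describes their effect on layers.

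**Lemma A.1.** (i) *Let $C$ be a trace operator or an s.g.o. of class $r$. Then $Cv^\mu\in\mathcal V^{r-1}$, with no layers.*

(ii) *Let $P$ have order $\nu$. Then $P_+v^\mu$ has an expansion* (A.1) *whose outer terms begin with $\mu^{-1}$. The layers begin with $\mu^\nu(p^0(x',0,0,D_z)v)^\mu$, and they carry no positive powers of $\mu$ if $P$ has normal order $\le0$. Each profile is obtained from $v$ by sums and compositions of $\partial_{x'}$, $\partial_z^{\pm1}$, and multiplications by $z$ and by functions of $x'$.*

Here $\partial_z^{-1}v=-\int_z^\infty v$.

*Proof.* We may work in a chart, since operators with smooth kernel are covered by the argument for (i).

For $C=\gamma_k$, (i) is clear. An operator of class $0$ with symbol-kernel $\tilde c$ gives
$$
Cv^\mu=\mu^{-1}\int\!\!\int_0^\infty e^{ix'\cdot\xi'}\tilde c(x,z/\mu,\xi')\,\theta(z/\mu)\,\hat v(\xi',z)\,dz\,\bar d\xi' .
$$
The derivatives of $\tilde c$ grow polynomially in $\xi'$, while $\hat v$ decreases rapidly in $(\xi',z)$. So Taylor's formula in $z/\mu$ proves (i).

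For (ii), fix a large $q$ and put $w=\partial_z^{-q}v$. Then $v^\mu=\mu^{-q}\partial_n^qw^\mu+O(\mu^{-\infty})$. The jump formula gives
$$
P_+\partial_n^q=(P\partial_n^q)_++\sum_{j<q}K_j'\gamma_j
$$
with Poisson operators $K'_j$. The sum contributes the outer terms $\mu^{j-q}K_j'\gamma_jw$. It suffices to expand $(P\partial_n^q)_+w^\mu$ in layers, with an error that is bounded in $L^2$.

Let $M=\nu+q$, and write $p=\sum_{l<M}x_n^lp_l(x',\xi)+x_n^Mp'$. Moving the powers of $x_n$ to the right gives
$$
x_n^M\operatorname{OP}(p')\partial_n^q=\sum_{0\le i\le M}P^{(i)}x_n^i,
$$
with $P^{(i)}$ of order $i$. Since $x_n^ie^+w^\mu$ is bounded in $H^i(\mathbb R^n)$, this part is bounded in $L^2$.

By the transmission property, $p_l\cdot(i\xi_n)^q=d_l+p_l''$. Here $d_l$ is a polynomial in $\xi$ of degree $\le M$, while $p''_l$ and its $x'$-derivatives are $O(\langle\xi'\rangle^M)$. All tangential derivatives of $w^\mu$ are bounded in $L^2$, so the contribution of $p''_l$ is bounded too.

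What remains is $\sum_{l<M}x_n^ld_l(x',D)w^\mu$. Modulo $O(\mu^{-\infty})$, this is a finite sum of layers of the stated form. Its top power of $\mu$ comes from the coefficient of $\xi_n^M$ in $d_0$, which gives the stated leading profile. If $P$ has normal order $\le0$, each $d_l$ has degree $\le q$ in $\xi_n$, so no positive powers remain after multiplication by $\mu^{-q}$. ∎

**Lemma A.2.** *Let $f\in\mathcal V^a$ and $g_k\in\mathcal V^{a-m+k}$. Then $u=Rf+\sum K_kg_k$ lies in $\mathcal V^{a-m}$ and has the same leading outer coefficient as $f$.*

*If $B$ has no boundary condition and $f$ has no layers, then $u$ has no layers. If the problem is differential near $X'$ and $f$ has no outer terms, then $u$ has no outer terms.*

*Proof.* Multiplying by a power of $\mu$, we may take $a=m$. Let $f_0$ and $h_0$ be the leading outer coefficient and profile of $f$, and let $g_{k0}$ be the leading coefficient of $g_k$. By (III) there is a unique profile $v_0$ with
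$$
(p_1^0(x',0,0,D_z)+1)v_0=h_0,\qquad a_k\gamma_kv_0=g_{k0}-\delta_{k0}T_0f_0 .\tag{A.2}
$$
By Lemma A.1 and the bounds on the classes of $G_1$ and $T_k-a_k\gamma_k$,
$$
f-(L+\mu^m)(f_0+v_0^\mu)\in\mathcal V^{m-1},\qquad g_k-T_k(f_0+v_0^\mu)\in\mathcal V^{k-1}.
$$
The data have thus been improved by one power of $\mu$. Iteration gives approximate solutions whose errors are of arbitrarily low order in $C^\infty$. The estimate (2.1) then gives the expansion of $u$, and also the polynomial bounds.

In the first special case, the solution of (A.2) is zero at every step. In the second, the operators never produce an outer term from a layer. ∎

**Corollary A.3.** *For a word $W$ of degree $d$ one has $W(\mu)\varphi\sim\sum_{k\ge-c}\mu^{-k}W_k\varphi$ in $C^\infty$, with classical $\psi$do's $W_k$ whose orders lie in $d+\mathbb Z$.*

*Proof.* Apply the two lemmas to the factors in turn. At each stage, the outer coefficients on $X$ are Poisson operators applied to $\varphi$, and the coefficients on $X'$ are $\psi$do's applied to $\varphi$. The profiles are finite sums $\sum_i\phi_i(x',z)(S_i\varphi)(x')$, with $\psi$do's $S_i$ and fixed matrix-valued profiles $\phi_i$. Every operation in the two proofs preserves this form and changes orders by the order of the factor plus an integer. ∎

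We call a profile *differential in $\varphi$* when the $S_i$ are differential operators. This property is preserved by the operations in Lemma A.1(ii), and by solving (A.2) with differential data.

## Appendix B. A lemma on double expansions

Let $\vartheta=\xi\cdot\partial_\xi+\mu\partial_\mu$ on $\mathbb R^{n-1}\times[\mu_0,\infty)$.

**Lemma B.1.** *Let $s(\xi,\mu)$ be smooth with values in a Banach space. Let $d\in\mathbb R$ and $c\in\mathbb N$, and put $s^{[M]}=\prod_{0\le j<M}(\vartheta-d+j)s$. Assume, for all $M$ and $J$:*

1. $|s^{[M]}(\xi,\mu)|\le C_M\mu^c\langle\xi\rangle^{c-M}$.
2. $|s^{[M]}(\xi,\mu_0)|\le C_M\langle\xi\rangle^{d-M}$.
3. *There are continuous, polynomially bounded functions $w_k(\xi)$ such that $\mu^J|s-\sum_{-c\le k<J}w_k\mu^{-k}|$ is bounded by a polynomial in $\xi$, which may depend on $J$.*

*Hypotheses* (1) *and* (2) *give functions $s_j$ on $\{\xi\ne0,\mu>0\}$, homogeneous of degree $d-j$, such that*
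$$
\Big|s-\sum_{j<M}s_j\Big|\le C\Big(1+\frac\mu{|\xi|}\Big)^c|\xi|^{d-M}\qquad(|\xi|\ge1,\ \mu\ge\mu_0).\tag{B.1}
$$
*With* (3) *as well, $s_j\sim\sum_ks_{jk}(\xi)\mu^{-k}$ uniformly on $|\xi|=1$. The $s_{jk}$ are homogeneous of degree $d-j+k$, and $w_k\sim\sum_js_{jk}$. If $d<1-n$, then*
$$
\int s\,\bar d\xi\sim\sum_jb_j\mu^{d+n-1-j}+\sum_k\Big(\beta_k\log\mu+\operatorname{fp}\!\int w_k\,\bar d\xi\Big)\mu^{-k}.\tag{B.2}
$$
*Here $b_j$ is the constant term of $\int_{|\xi|\ge\varepsilon}s_j(\xi,1)\,\bar d\xi$ as $\varepsilon\to0$, and $\beta_k$ is the integral over $|\xi|=1$ of the term of degree $1-n$ in $w_k$.*

*Proof. Step 1. The homogeneous terms.* We work in $\Omega=\{|\xi|\ge1,\mu\ge\mu_0\}$. The weight $g=(1+\mu/|\xi|)^c$ is constant along rays. By (1), there is a noninteger $\epsilon>0$ such that
$$
|s^{[M]}|\le C_Mg|\xi|^{d+\epsilon-M}\quad\text{for all }M .\tag{B.3}
$$
At the point where a ray enters $\Omega$ we have $|\xi|^{M-d}s^{[M]}=O(g)$, by (1) or (2). Moreover,
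$$
\vartheta(|\xi|^{M-d}s^{[M]})=|\xi|^{M-d}s^{[M+1]}=O(g|\xi|^{\epsilon-1}).
$$
Integration along the ray gives (B.3) with $\max\{\epsilon-1,0\}$ in place of $\epsilon$. After finitely many steps, (B.3) holds with $\epsilon=0$.

For $j<M$, the operator
$$
I_jf=-\int_1^\infty\tau^{j-d-1}f(\tau\xi,\tau\mu)\,d\tau
$$
preserves the bound $O(g|\xi|^{d-M})$ and is a right inverse of $\vartheta-d+j$. Put $\rho_M=I_0\cdots I_{M-1}s^{[M]}$. Then $s-\rho_M$ is annihilated by $\prod_{j<M}(\vartheta-d+j)$, so it is a sum of homogeneous functions $s_0,\dots,s_{M-1}$. These do not depend on $M$, by uniqueness of expansions along rays. This proves (B.1), and also $|s_j|\le Cg|\xi|^{d-j}$.

*Step 2. An interpolation inequality.* Suppose that
$$
\mu^{-c}h(\mu)=\sum_{0\le k<J}h_k\mu^{-k}+\mu^{-J}\tilde h(\mu)\qquad(\mu\ge\mu_0),
$$
with $\tilde h$ bounded. Put $\|h\|_{(J)}=\sum|h_k|+\sup|\tilde h|$. This is a complete norm, and we claim that
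$$
\|h\|_{(J)}\le C_J\|h\|_{(0)}^{1/2}\|h\|_{(2J)}^{1/2}.\tag{B.4}
$$
Let $a=\|h\|_{(0)}$ and $b=\|h\|_{(2J)}\ge a$, and put $\tau=\mu_0(b/a)^{1/2J}$. On $[\tau,2\tau]$, the polynomial $\sum_{k<2J}h_k\mu^{-k}$ is bounded by $2a$. Hence $|h_k|\le Ca\tau^k$ for $k<2J$.

The remainder after $J$ terms is then at most $Ca(\tau/\mu)^J$. For $\mu\le\tau$, this follows by estimating $\mu^{-c}h$ and the first $J$ terms separately. For $\mu\ge\tau$, it follows by estimating the next $J$ terms and the last remainder. Since $a\tau^J=\mu_0^J(ab)^{1/2}$, this proves (B.4).

*Step 3. The joint expansion.* By (3), $\|s(\xi,\cdot)\|_{(2J)}\le C\langle\xi\rangle^{\ell}$ for some $\ell=\ell(J)$. The point is that $\ell$ does not depend on $M$.

Fix $j$ and $J$, and take $M>j$. Let $Df=f(2\xi,2\mu)$, and let $\pi$ be a polynomial with $\pi(2^{d-i})=\delta_{ij}$ for $0\le i<M$. For $|\xi|=1$ and $q\in\mathbb N$, put
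$$
h^q(\mu)=2^{q(j-d)}(\pi(D)s)(2^q\xi,2^q\mu).
$$
By (B.1) and (3),
$$
\|h^q-s_j(\xi,\cdot)\|_{(0)}\le C2^{q(j-M)},\qquad\|h^q\|_{(2J)}\le C2^{q(j-d+c+\ell)} .
$$
For $M$ large, (B.4) shows that $\sum_q\|h^{q+1}-h^q\|_{(J)}$ converges, uniformly on $|\xi|=1$. So $s_j$ has the asserted expansion in $\mu$.

By homogeneity and the bound on $s_j$ from Step 1, $\|s_j(\xi,\cdot)\|_{(2J)}\le C|\xi|^{d-j+2J}$ for $|\xi|\ge1$. Therefore
$$
\|\rho_M(\xi,\cdot)\|_{(2J)}\le C_M|\xi|^{\ell'},\qquad \ell'=\max\{\ell,d+2J\},
$$
where $\ell'$ is again independent of $M$. A second use of (B.4), now with (B.1), gives
$$
\|\rho_M(\xi,\cdot)\|_{(J)}\le C|\xi|^{(\ell'+d-M)/2}.\tag{B.5}
$$
The exponent tends to $-\infty$ as $M\to\infty$. In particular, $w_k\sim\sum_js_{jk}$.

*Step 4. Integration.* As in [GS, proof of Th. 2.1], we split the integral:
$$
\int s\,\bar d\xi=\int_{|\xi|\le1}s\,\bar d\xi+\int_{|\xi|\ge1}\rho_M\,\bar d\xi+\sum_{j<M}\mu^{d+n-1-j}\int_{|\eta|\ge1/\mu}s_j(\eta,1)\,\bar d\eta .
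$$
By (3) and (B.5), the first two integrals can be expanded termwise to any prescribed order when $M$ is large.

In the last integrals, $s_j(\eta,1)\sim\sum_ks_{jk}(\eta)$ as $\eta\to0$. Put $\beta_{jk}=\int_{|\eta|=1}s_{jk}\,\bar dS$ and $e_{jk}=d-j+k+n-1$. The $j$th summand gives $b_j\mu^{d+n-1-j}$ and one further term for each $k$. That term is $-\beta_{jk}e_{jk}^{-1}\mu^{-k}$ if $e_{jk}\ne0$, and $\beta_{jk}\mu^{-k}\log\mu$ if $e_{jk}=0$.

Apart from the $b_j$, the coefficient of $\mu^{-k}$ is thus
$$
\int_{|\xi|\le1}w_k\,\bar d\xi+\int_{|\xi|\ge1}\Big(w_k-\sum_{j<M}s_{jk}\Big)\bar d\xi-\sum_{j<M,\ e_{jk}\ne0}\frac{\beta_{jk}}{e_{jk}}=\operatorname{fp}\!\int w_k\,\bar d\xi .
$$
This proves (B.2). ∎
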